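\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\def\R{\mathbb{R}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\def\cU{\mathcal{U}}
\def\re{\mathcal{R}^e}
\def\ri{\mathcal{R}^i}
\let\ol=\overline

\title[Optimal symmetrization and anti-symmetrization]{Optimal symmetrization and anti-symmetrization in parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $\partial_tu=\Delta u+f(t,u)$ with initial datum supported in a ball of radius $\delta$. We first prove that the outer and inner radii of its upper level sets differ by at most $\sqrt2\,\delta$ at all times. This improves Rossi's bound $\pi\delta$, and the constant $\sqrt2$ is optimal in every dimension $N\ge2$, even as $t\to+\infty$. We then show, with no concavity assumption on $f$, that two distant invading bumps generate a solution which never becomes spherical. This covers monostable, ignition, bistable and multistable equations.
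\end{abstract}

\maketitle

\section{Introduction}

This paper is about the shape of the upper level sets
$$\cU_\theta(t):=\{x\in\R^N:\ u(t,x)>\theta\}$$
of nonnegative solutions to
\begin{equation}\label{eq}
\partial_tu=\Delta u+f(t,u),\qquad t>0,\ x\in\R^N,\quad N\geq2,
\end{equation}
whose initial datum is supported in a ball $B_\delta$. Jones \cite{Jones} discovered that the normal lines to the level sets meet the convex hull of the initial support, so that large level sets are nearly round. To quantify this, let $\re_\theta(t)$ be the radius of the smallest ball containing $\cU_\theta(t)$, and let $\ri_\theta(t)$ be the largest radius of a ball contained in it. The centres of these balls are free. Rossi \cite[Theorem 1.2]{Rossi} deduced from Jones' result that invading solutions satisfy
$$\re_\theta(t)-\ri_\theta(t)\leq\pi\delta\qquad\text{for large }t.$$
A form of the reflection principle that is classical in nonlinear diffusion (see \cite{AC} and \cite[Lemma 5.3]{PV}) applies equally to \eqref{eq} and lowers $\pi$ to $2$. To our knowledge this is the best constant available so far. Translates of radial solutions show that it is optimal for balls centred at the origin, but they say nothing about $\re_\theta-\ri_\theta$. Our first purpose is to find the optimal constant. It is $\sqrt2$.

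The second question is whether the difference of the radii has to vanish in the limit. We use the following notion from \cite{Rossi}, where $Z$ denotes the level that the solution invades.

\begin{definition}\label{def}
A solution $u$ is \emph{asymptotically spherical} if at least one of the following holds as $t\to+\infty$:
\begin{enumerate}
\item[(i)] $\re_\theta(t)-\ri_\theta(t)\to0$ for every $\theta\in(0,Z)$;
\item[(ii)] $u(t,x)-\psi(t,|x-\Gamma(t)|)\to0$ uniformly in $x$, for some functions $\psi$ and $\Gamma$.
\end{enumerate}
\end{definition}

Solutions without this property were built by Yagisita \cite{Yagisita} and Roussier \cite{Roussier} for time-independent bistable equations, using the stability of the front. Rossi \cite[Theorem 1.3]{Rossi} built them for linear and Fisher-KPP equations out of two distant bumps, using the subadditivity of $f$. Later, convergence to a front with a direction-dependent shift was proved for $f=u-u^2$ in \cite{RRR} and for nondegenerate bistable terms in \cite{RR}. For multistable terms, Du and Matano \cite[Section 1]{DM} expect shifts which are in general not constant. We show here that the two-bump construction requires neither subadditivity nor the stability, or even the existence, of a front.

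\subsection{Hypotheses and main results}

As in \cite{Rossi}, the term $f(t,z)$ is locally H\"older continuous in $t$, Lipschitz continuous in $z\geq0$ with a constant independent of $t$, and satisfies $f(t,0)=0$. We call such terms \emph{admissible}. Unless otherwise stated, initial data are continuous, bounded and nonnegative. Solutions are classical and bounded on bounded time intervals.

The upper bound needs no invasion hypothesis and holds at every time.

\begin{theorem}\label{thm:sym}
Let $u$ solve \eqref{eq} with initial datum supported in $\ol B_\delta$. Then, for all $t,\theta>0$ such that $\cU_\theta(t)\neq\emptyset$,
\begin{equation}\label{sqrt2}
\re_\theta(t)-\ri_\theta(t)\leq\sqrt2\,\delta .
\end{equation}
Moreover, there are $a\in\R^N$ and $0\leq r\leq R$, depending on $t$ and $\theta$, such that
\begin{equation}\label{shell}
B_r(a)\subset\cU_\theta(t)\subset B_R(a),\qquad R^2-r^2\leq2\delta\sqrt{R^2+r^2}.
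\end{equation}
\end{theorem}

Inequality \eqref{shell} gives $R-r\le2\delta$, and then $R-r\leq\sqrt2\,\delta+o(1)$ as $R\to+\infty$. For invading solutions, the constant $\sqrt2$ is thus asymptotically valid for concentric balls too. The proof of Theorem \ref{thm:sym} is short. Most of the work goes into showing that it cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $N\geq2$, $\delta>0$ and $\kappa<\sqrt2$. There exist an admissible $f$ and an initial datum supported in $B_\delta$ such that the solution of \eqref{eq} tends to $+\infty$ locally uniformly as $t\to+\infty$, and
$$\forall\theta>0,\qquad\liminf_{t\to+\infty}\big(\re_\theta(t)-\ri_\theta(t)\big)\geq\kappa\delta .$$
\end{theorem}

For the anti-symmetrization result, we assume that there are $Z>\theta_0>0$, $\rho_0>0$ and a Lipschitz function $g$ with $g(0)=g(Z)=0$ such that
\begin{equation}\label{H}
\begin{cases}
f(t,Z)=0\ \text{ and }\ f(t,z)\geq g(z)\ \text{ for all }t\geq0,\ z\in[0,Z],\\
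\text{the solution of }\partial_tv=\Delta v+g(v),\ v(0,\cdot)=\theta_0\1_{B_{\rho_0}},\\
\qquad\text{tends to $Z$ locally uniformly as }t\to+\infty .
\end{cases}
\end{equation}
This forces $g>0$ on $[\theta_0,Z)$, since otherwise a constant supersolution would block $v$. If $g\in C^1$, the condition on $v$ holds for some $\rho_0$ exactly when $g>0$ on $[\theta_0,Z)$ and $\int_z^Zg>0$ for all $z\in[0,Z)$; see \cite[Section 2]{HR}.

\begin{theorem}\label{thm:anti}
Assume \eqref{H} and one of the following:
\begin{enumerate}
\item[(a)] $g(z)\geq\mu(Z-z)$ on $[\theta_0,Z]$ for some $\mu>0$;
\item[(b)] $f$ is independent of $t$, or periodic in $t$.
\end{enumerate}
Let $u_1,u_2$ be compactly supported data with values in $[0,Z]$ whose solutions tend to $Z$ locally uniformly. Then, for large $|\xi|$, the solution of \eqref{eq} with datum $u_1(x)+u_2(x+\xi)$ is not asymptotically spherical. For every $\theta\in(\theta_0,Z)$ it satisfies
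\begin{equation}\label{half}
\limsup_{t\to+\infty}\big(\re_\theta(t)-\ri_\theta(t)\big)\geq\frac{|\xi|}2-o(|\xi|)\qquad\text{as }|\xi|\to\infty .
\end{equation}
In case {\rm(a)}, for every $\theta\in(0,Z)$ there is $C$ independent of $\xi$ such that
\begin{equation}\label{halflog}
\limsup_{t\to+\infty}\Big|\re_\theta(t)-\ri_\theta(t)-\frac{|\xi|}2\Big|\leq C\log|\xi| .
\end{equation}
\end{theorem}

For a time-independent $f$ one takes $g=f$, and the only assumption left is that invasion can occur. In case (a) the dependence on time is arbitrary.

\begin{remark}
The term $f$ in Theorem \ref{thm:sharp} depends on $t$. Among time-independent terms, \eqref{sqrt2} and \eqref{half} place the best constant in $[1,\sqrt2]$, and we have not determined it. Theorem \ref{thm:anti} requires a steady state $Z$ above the data, so it does not include all the cases treated in \cite{Rossi}, for instance the linear one.
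\end{remark}

\section{The symmetrization result}

\begin{proof}[Proof of Theorem \ref{thm:sym}]
Write $\cU=\cU_\theta(t)$. This is a bounded open set.

\smallskip
\emph{Step 1.} Reflection.\\
We recall the classical argument \cite{Jones,AC}, in the form
\begin{equation}\label{refl}
x\in\cU,\ y\notin\cU\quad\Longrightarrow\quad|x-z|<|y-z|\ \text{ for some }z\in\ol B_\delta .
\end{equation}
If this fails, the half-space $\Pi=\{z:|y-z|\leq|x-z|\}$ contains $\ol B_\delta$. Let $\mathcal T$ be the reflection across $\partial\Pi$. The function $u(\cdot,\mathcal T\cdot)$ solves \eqref{eq}, equals $u$ on $\partial\Pi$, and vanishes initially in the interior of $\Pi$. Comparison in $\Pi$ gives $u(t,x)=u(t,\mathcal Ty)\leq u(t,y)$, a contradiction.

Squaring \eqref{refl} yields
\begin{equation}\label{refl2}
x\in\cU,\ y\notin\cU\quad\Longrightarrow\quad|x|^2-|y|^2<2\delta|x-y| .
\end{equation}
In particular $|x|<|y|+2\delta$ for such points, and $\cU$ is star-shaped about the origin whenever it contains $B_\delta$.

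\smallskip
\emph{Step 2.} Proof of \eqref{sqrt2}.\\
Let $x\in\cU$ with $|x|>\sqrt2\,\delta$, and set $e=x/|x|$, $b=\delta e/\sqrt2$. For $z\in\ol B_\delta$ and $p=z\cdot e$,
$$|z-b|^2\leq\tfrac32\delta^2-\sqrt2\,\delta p=(\sqrt2\,\delta-p)^2-(p-\delta/\sqrt2)^2 ,$$
so $|z-b|\leq\sqrt2\,\delta-p$. Hence every $y$ with $|y-b|\leq|x|-\sqrt2\,\delta$ satisfies
$$\forall z\in\ol B_\delta,\qquad|y-z|\leq|x|-z\cdot e\leq|x-z| ,$$
and belongs to $\cU$ by \eqref{refl}. It follows that $\ri_\theta(t)+\sqrt2\,\delta\geq\sup_{x\in\cU}|x|\geq\re_\theta(t)$.

\smallskip
\emph{Step 3.} Proof of \eqref{shell}.\\
Let $a$ minimize the continuous coercive function
$$\Phi(a)=\max_{x\in\ol\cU}|x-a|^2-\min_{y\notin\cU}|y-a|^2 .$$
Call $R^2$ and $r^2$ the maximum and the minimum at this point, and $P$, $P'$ the compact sets where they are attained. The inclusions in \eqref{shell} hold. The one-sided derivative of $\Phi$ at $a$ in a direction $e$ equals $\max_{P\times P'}2e\cdot(y-x)$, and it is nonnegative for every $e$. So no hyperplane strictly separates $P$ from $P'$, and there are probability measures $\mu$ on $P$ and $\nu$ on $P'$ with the same barycentre $m$. For these measures,
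$$\iint(|x|^2-|y|^2)\,d\mu\,d\nu=R^2-r^2,\qquad\iint|x-y|^2\,d\mu\,d\nu=R^2+r^2-2|m-a|^2 .$$
The non-strict form of \eqref{refl2} holds on $P\times P'$. We integrate it and apply the Cauchy-Schwarz inequality.
\end{proof}

\section{Optimality of the constant}

Consider the vertices of a square inscribed in $B_{\sqrt2}$,
$$a^\pm=\pm e_1+e_2,\qquad b^\pm=\pm e_1-e_2 .$$
For large $R$, the set $([a^-,a^+]+B_R)\cap([b^-,b^+]+B_R)$ has half-width close to $R+1$ in the direction $e_1$, and equal to $R-1$ in the direction $e_2$. It would thus saturate \eqref{sqrt2}. The difficulty is that spreading from several points produces a union, not an intersection. We use two levels. The lower one spreads from $b^\pm$, while two tall bumps at $a^\pm$ are held in equilibrium by curvature. Later the upper level spreads from $a^\pm$, and it is blocked by the boundary of the lower one.

We work with a discrete scheme which alternates diffusion and pointwise maps, in the spirit of the threshold dynamics of \cite{MBO}. Let $H_\tau=e^{\tau\Delta}$. A \emph{filter} is a nondecreasing Lipschitz function $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$. A function is \emph{reachable} from $u_0$ if it is obtained from $u_0$ by finitely many operations $w\mapsto G(H_\tau w)$, where $\tau>0$ and the filter $G$ may change at each step.

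\begin{lemma}\label{lem:real}
Let $v$ be reachable from a compactly supported datum $u_0$, and let $\lambda,\eta>0$. There are $T>0$ and an admissible $f$, vanishing for $t\geq T$, such that the solution of \eqref{eq} with datum $u_0$ satisfies $\int e^{\lambda|x|}|u(T,x)-v(x)|\,dx<\eta$.
\end{lemma}

\begin{proof}
The semigroup $H_\tau$ is strongly continuous on $\mathcal X=L^1(e^{\lambda|x|}dx)$, and filters act as Lipschitz maps on the positive cone of $\mathcal X$. The operator $H_\tau$ is realized by $f=0$. By induction, it is then enough to steer a given datum $w\in\mathcal X$ arbitrarily close to $G(w)$, by means of a reaction term that vanishes near the ends of its time interval. Adding a small multiple of the identity, we may assume that $G$ is bi-Lipschitz.

Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Set
$$G_s=(1-\chi(s))\,\mathrm{id}+\chi(s)G,\qquad F(s,z)=\chi'(s)\,(G-\mathrm{id})\big(G_s^{-1}(z)\big).$$
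Then $F$ is admissible, and $y(s)=G_s(w)$ solves $y'=F(s,y)$ with $y(0)=w$, $y(1)=G(w)$. Take $f(t,z)=\sigma^{-1}F(t/\sigma,z)$ for $0\le t\leq\sigma$, and let $y_\sigma(s)$ be the solution of \eqref{eq} with datum $w$ at time $\sigma s$. It satisfies
$$y_\sigma(s)=H_{\sigma s}w+\int_0^sH_{\sigma(s-s')}F(s',y_\sigma(s'))\,ds' .$$
Strong continuity and Gronwall's inequality give $y_\sigma(1)\to y(1)$ in $\mathcal X$ as $\sigma\to0$.
\end{proof}

The next lemma gives the lower level its head start. Here we need $N\geq2$.

\begin{lemma}\label{lem:wait}
For $\eps\in(0,1)$, there are a datum $u_0$ supported in $B_{\sqrt2+\eps}$ and a compactly supported function $v$, reachable from $u_0$, such that
\begin{gather*}
v(a^\pm)>1,\qquad v\geq1\ \text{ in }B_{2-\eps}(b^\pm),\\
v\leq1\ \text{ in }\{x_2\leq1-\eps\},\qquad v=0\ \text{ in }\{x_2\geq1+\eps\}.
\end{gather*}
\end{lemma}

\begin{proof}
Write $H=H_1$ and $\Psi(s)=(4\pi)^{-1/2}\int_s^\infty e^{-y^2/4}dy$, so that $H\1_{\{x_2\leq p\}}(x)=\Psi(x_2-p)$. We identify radial functions with their profiles.

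\smallskip
\emph{Step 1.} A filter with a stationary bump.\\
Let $Q_0\ge0$ be radial, nonincreasing, Lipschitz, supported in $\ol B_1$, constant near the origin, and so large that $HQ_0>1$ on $\ol B_1$. The ball $B_\ell(\ell e_1)$ lies in $\{y_1>0\}$ and misses the set $\{0<y_1<1/(2\ell),\ |y_2|>1\}$. Hence $H\1_{B_\ell}\leq1/2-c/\ell$ on $\partial B_\ell$, with $c>0$ independent of $\ell\geq1$. Since $HQ_0$ has Gaussian decay, we can fix $\ell>1$ such that $H(Q_0+\1_{B_\ell})$ takes on $\partial B_\ell$ a value smaller than $1/2$. Write this value as $\Psi(c_*)$, with $c_*>0$. Choose $c_-<c_*<c_+$ with $c_-\geq(1-\eps/4)c_+$.

Let $Q=Q_0+Q_1$, where $Q_1$ equals $1$ on $[0,\ell]$, vanishes on $[\ell+\eta,\infty)$ and is affine in between. The profile $h=HQ$ is smooth, with $h'<0$ on $(0,\infty)$ and $h(1)>1$. We fix $\eta\in(0,1)$ so small that
$$\Psi(c_+)<\alpha:=h(\ell+\eta)<\beta:=h(\ell)<\Psi(c_-).$$
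Define $G=Q\circ h^{-1}$ on $(0,h(0)]$, $G(0)=0$, and $G=Q(0)$ on $[h(0),\infty)$. Since $Q$ is Lipschitz and is constant near $0$ and near infinity, $G$ is a filter. Let $\Lambda\geq1$ be a Lipschitz constant for it. By construction,
\begin{equation}\label{G}
G(HQ)=Q,\qquad G=0\ \text{ on }[0,\alpha],\qquad G=1\ \text{ on }[\beta,h(1)].
\end{equation}
The value of $H\1_{B_r}$ on $\partial B_{r+c_-}$ tends to $\Psi(c_-)>\beta$ as $r\to\infty$. So there is $\rho>0$ such that
\begin{equation}\label{grow}
\forall r\geq\rho,\qquad G(H\1_{B_r})\geq\1_{B_{r+c_-}}.
\end{equation}

\smallskip
\emph{Step 2.} Iteration and lower bounds.\\
Let $\varphi$ be continuous with $\1_{B_\rho}\leq\varphi\leq\1_{B_{\rho+1}}$. For a large number $M$, set
$$w_0=\sum_\pm Q(\cdot-Ma^\pm)+\sum_\pm\varphi(\cdot-Mb^\pm),\qquad w_{k+1}=G(Hw_k),$$
and $n=\lfloor(2-\eps/2)M/c_+\rfloor$. Each $w_k$ has compact support, because $G$ vanishes near $0$. For large $M$ we have $c_-n\geq(2-\eps)M$. Thus \eqref{G}, \eqref{grow} and monotonicity give
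\begin{equation}\label{low}
w_n\geq Q(\cdot-Ma^\pm),\qquad w_n\geq1\ \text{ in }B_{(2-\eps)M}(Mb^\pm).
\end{equation}

\smallskip
\emph{Step 3.} Upper bound.\\
Let $\Pi_k=\{x_2\leq-M+\rho+1+c_+k\}$ and $A^\pm=B_{\ell+2}(Ma^\pm)$. For large $M$, the sets $\Pi_n$, $A^+$, $A^-$ are at mutual distance at least $\eps M/3$. Put
$$\gamma=e^{-\eps^2M^2/200},\qquad\eps_0=0,\qquad\eps_{k+1}=\Lambda(\eps_k+\gamma).$$
Since $n=O(M)$, we have $\eps_k\leq n\Lambda^n\gamma\to0$ as $M\to\infty$, uniformly for $k\leq n$. We claim that, for large $M$ and all $k\leq n$,
\begin{equation}\label{up}
w_k\leq\1_{\Pi_k}+\sum_\pm\big(Q(\cdot-Ma^\pm)+\eps_k\big)\1_{A^\pm}.
\end{equation}
This is true for $k=0$. If it holds for some $k<n$, then $Hw_k\leq T_0+T_++T_-$, where
$$T_0=H\1_{\Pi_k},\qquad T_\pm=h(|\cdot-Ma^\pm|)+\eps_kH\1_{A^\pm}.$$
Every point is at distance at least $\eps M/6$ from two of the sets $\Pi_n,A^+,A^-$. For large $M$, the two corresponding terms add up to at most $\gamma$ at that point. We now apply \eqref{G} in three regions.
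\begin{itemize}
\item In $A^\pm$ we have $Hw_k\leq h(|\cdot-Ma^\pm|)+\eps_k+\gamma$, so $w_{k+1}\leq Q(\cdot-Ma^\pm)+\eps_{k+1}$.
\item In $\Pi_{k+1}$ we have $Hw_k\leq1+\gamma\leq h(1)$, so $w_{k+1}\leq1$.
\item Elsewhere $Hw_k\leq\gamma+\max\{\Psi(c_+),h(\ell+2)+\eps_k\}\leq\alpha$, so $w_{k+1}=0$.
\end{itemize}
This proves \eqref{up}.

Finally, set $u_0(x)=w_0(Mx)$ and $v(x)=w_n(Mx)$. The function $v$ is reachable from $u_0$, with time steps $M^{-2}$. Since $Q(0)>1$, the required properties follow from \eqref{low} and \eqref{up} for large $M$.
\end{proof}

Two more operations produce the intersection.

\begin{lemma}\label{lem:and}
Let $v$ be as in Lemma \ref{lem:wait} and $R=2/\eps$. There is a compactly supported function $v_*$, reachable from $v$, which vanishes for $|x_2|\geq R-1+7\eps$ and is positive at the points $x^\pm=\pm(R+1-\eps)e_1+e_2$.
\end{lemma}

\begin{proof}
We repeatedly use that, for bounded $w\geq0$ with essential support $\supp w\ne\emptyset$,
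\begin{equation}\label{laplace}
\lim_{\tau\to0}\big(-4\tau\log H_\tau w(x)\big)=\dist(x,\supp w)^2 .
\end{equation}
The resulting bounds below are uniform in $x$, because they come from comparison with indicators of balls or half-spaces, whose images under $H_\tau$ are monotone. Fix $S>R^2/(2\eps)$ and let $R'=S+R-2+4\eps$.

\smallskip
\emph{Step 1.} Enlarging the lower level.\\
Choose $m$ with $1<m<\min v(a^\pm)$, and set $\vartheta=e^{-R'^2/(4\tau)}$,
$$p=\min\{1,(H_\tau v/\vartheta-1)_+\},\qquad q=(H_\tau v-m)_+ .$$
By \eqref{laplace} and the uniform convergence $H_\tau v\to v$, we can fix $\tau$ so small that
\begin{gather*}
p=1\ \text{ in }B_{R'+2-2\eps}(b^\pm),\qquad p=0\ \text{ in }\{x_2\geq R'+1+2\eps\},\\
q(a^\pm)>0,\qquad q=0\ \text{ in }\{x_2\leq1-\eps\}.
\end{gather*}
For every $k>0$, the compactly supported function $p+kq$ is reachable from $v$.

\smallskip
\emph{Step 2.} Spreading the upper level.\\
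For small $\sigma>0$, let $k=e^{-S^2/(4\sigma)}$, $j=e^{-R^2/(4\sigma)}$ and
$$v_*=\big(H_\sigma(p+kq)-1-kj\big)_+=\big(k(H_\sigma q-j)-H_\sigma(1-p)\big)_+ .$$
This function is reachable from $v$ and has compact support.

If $x_2\leq1-R-2\eps$, then $H_\sigma q(x)\leq\|q\|_\infty\Psi((R+\eps)/\sqrt\sigma)\leq j$. If $x_2\geq R-1+7\eps$, then $R'+1+2\eps-x_2\leq S-\eps$, so $H_\sigma(1-p)(x)\geq\Psi((S-\eps)/\sqrt\sigma)\geq k\|q\|_\infty$. In both cases $v_*(x)=0$.

Since $|x^\pm-a^\pm|=R-\eps$, we have $H_\sigma q(x^\pm)\geq2j$. Moreover $|x^\pm-b^\pm|\leq\sqrt{R^2+4}\leq R+\eps$, so the distance from $x^\pm$ to $\supp(1-p)$ is at least $S+\eps$. As $(S+\eps)^2>S^2+R^2$, we get $H_\sigma(1-p)(x^\pm)<kj$. Therefore $v_*(x^\pm)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $u_0$, $v_*$ and $R$ from the last two lemmas. Let $s_1=R+1-2\eps$ and $s_2=R-1+8\eps$. For $\lambda$ large enough, the function $w=v_*$ satisfies
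\begin{equation}\label{mom}
\int e^{\pm\lambda y_1}w(y)\,dy>e^{\lambda s_1},\qquad\int e^{\pm\lambda y_2}w(y)\,dy<e^{\lambda s_2}.
\end{equation}
Fix such a $\lambda$. Lemma \ref{lem:real} provides $f$ and $T$ for which \eqref{mom} holds with $w=u(T,\cdot)$. This function has Gaussian decay. For $t\geq T$, redefine $f(t,z)=\lambda^2\min\{t-T,1\}\,z$. Then $f$ is admissible, and
$$u(T+t,\cdot)=e^{\lambda^2(t-1/2)}H_tw\qquad\text{for }t\geq1 .$$
In particular, $u\to+\infty$ locally uniformly.

Given $\theta>0$, define $r(t)>0$ for large $t$ by $e^{\lambda^2(t-1/2)}(4\pi t)^{-N/2}e^{-r(t)^2/(4t)}=\theta$. Then $r(t)/t\to2\lambda$. For $|e|=1$ and $s\in\R$, dominated convergence gives
$$\lim_{t\to+\infty}u\big(T+t,(r(t)+s)e\big)=\theta e^{-\lambda s}\int e^{\lambda e\cdot y}w(y)\,dy .$$
So, for large $t$, the set $\cU_\theta(T+t)$ contains the points $\pm(r(t)+s_1)e_1$ and does not contain the points $\pm\varrho e_2$, where $\varrho=r(t)+s_2$. The first fact yields $\re_\theta(T+t)\geq r(t)+s_1$.

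By the second fact and \eqref{refl2}, $\cU_\theta(T+t)\subset B_{\varrho+2\delta_0}$, where $\delta_0=\sqrt2+\eps$. Hence an inscribed ball of radius at least $\varrho$ has its centre $b$ in $\ol B_{2\delta_0}$, and its radius is at most $\min_\pm|b\pm\varrho e_2|\leq\sqrt{\varrho^2+4\delta_0^2}$. Thus $\ri_\theta(T+t)\leq\varrho+o(1)$, and
$$\liminf_{t\to+\infty}\big(\re_\theta(t)-\ri_\theta(t)\big)\geq s_1-s_2=\frac{2-10\eps}{\sqrt2+\eps}\,\delta_0 .$$
We choose $\eps$ so that the fraction exceeds $\kappa$. A parabolic rescaling, which preserves admissibility, turns $\delta_0$ into $\delta$.
\end{proof}

\section{Non-asymptotically spherical solutions}

We will bound the two-bump solution from above by radial solutions with remote centres. For this we need to know that a radial solution which starts a distance $L$ ahead of another does not gain much more afterwards.

Throughout this section \eqref{H} holds, and $K$ is a Lipschitz constant for $f(t,\cdot)$ and $g$. Fix a continuous, strictly decreasing function $\phi:\R\to(0,Z)$ such that, for some $\omega>0$,
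\begin{equation}\label{phi}
\phi(-\infty)<Z,\qquad\phi(\rho_0)\geq\theta_0,\qquad\phi(r)=O(e^{-\omega r^2})\ \text{ as }r\to+\infty .
\end{equation}
For $L\geq0$, let $W_L(t,r)$, with $r=|x|$, be the solution of \eqref{eq} with datum $\phi(r-L)$. By reflection and Hopf's lemma, $\partial_rW_L<0$ for $t,r>0$. For $0<\theta<W_L(t,0)$, let $X_L(t,\theta)$ be the radius at which $W_L(t,\cdot)=\theta$.

\begin{theorem}\label{thm:gap}
Under either {\rm(a)} or {\rm(b)}, for every $\theta\in(\theta_0,Z)$,
\begin{equation}\label{gap1}
\liminf_{t\to+\infty}\big(X_L(t,\theta_0)-X_0(t,\theta)\big)\leq L+o(L)\qquad\text{as }L\to\infty .
\end{equation}
Under {\rm(a)}, for every $\theta\in(0,Z)$ there is $C$ such that
\begin{equation}\label{gap2}
\forall L\geq2,\qquad\limsup_{t\to+\infty}\big(X_L(t,\theta)-X_0(t,\theta)\big)\leq L+C\log L .
\end{equation}
\end{theorem}

We first collect some consequences of the comparison principle. Comparing $W_L$ with translates of $W_0$, and with the supersolutions $Ce^{(K+1)t+L-x\cdot e}$, $|e|=1$, we get
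\begin{equation}\label{speed}
X_0(t,\theta)+L\leq X_L(t,\theta)\leq L+(K+1)t+C_\theta .
\end{equation}
Next, let $v$ be the radial solution in \eqref{H}, and let $w$ be either $v$ or $W_0$. If $w(t,\cdot)\geq\theta_0$ in $B_R$ with $R\geq\rho_0$, comparison with translates of $v$ gives
\begin{equation}\label{restart}
w(t+s,r)\geq v\big(s,(r-R+\rho_0)_+\big)\qquad\text{for }s>0 .
\end{equation}
For $\theta\in[\theta_0,Z)$, choose $T_\theta>0$ such that $v(s,\rho_0+1)\geq\theta$ for all $s\geq T_\theta$. For such $s$, \eqref{restart} yields $w(t+s,R+1)\geq\theta$. By iteration, there is $c_0>0$ such that
\begin{equation}\label{linear}
W_0(t,c_0t)\geq v(t,c_0t)\to Z\qquad\text{as }t\to+\infty .
\end{equation}
We also obtain, for large $t$,
\begin{equation}\label{levels}
X_0(t,\theta_0)\leq X_0(t+s,\theta)\qquad\text{for }s\geq T_\theta .
\end{equation}

The next lemma says that $W_L$ is steeper than $W_0$. Steepness comparisons are a classical tool in dimension one; see for instance \cite{DGM,DiM}. In higher dimension, the point is that the curvature term has the favourable sign.

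\begin{lemma}\label{lem:steep}
For $L\geq1$, define $D(t,r)\geq L$ by $W_L(t,r+D(t,r))=W_0(t,r)$. Then $D(t,\cdot)$ is nonincreasing.
\end{lemma}

\begin{proof}
Let $U$ and $W$ solve \eqref{eq} in $B_M$ and $B_{M+L}$ respectively, with zero boundary values and initial data $\phi(r)-\phi(M)$ and $\phi(r-L)-\phi(M)$. They converge locally uniformly to $W_0$ and $W_L$ as $M\to\infty$. It therefore suffices to prove the claim for the function $D$ defined by
\begin{equation}\label{D}
W(t,r+D(t,r))=U(t,r),\qquad0\leq r\leq M .
\end{equation}
By moving planes and Hopf's lemma, $U_r$ and $W_r$ are negative at interior points with $t,r>0$. Comparison with translates of $U$ gives $W(t,r+L)\geq U(t,r)$. So $D$ is well defined and continuous, and
$$D\geq L,\qquad D(0,\cdot)=L,\qquad D(\cdot,M)=L .$$
For $t>0$ and $r<M$, the function $D$ is $C^1$ in $t$ and $C^2$ in $r$. From $W_r(1+D_r)=U_r$ we get $D_r(t,0)=-1$. Differentiating \eqref{D} further, we find that wherever $D_r=0$,
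$$D_t=D_{rr}+(N-1)\,k(r,D),\qquad k(r,D):=\frac1r-\frac1{r+D}.$$
The function $k$ is decreasing in $r$, and $0<\partial_Dk\leq1$ for $D\geq1$.

Suppose that $e^{-Nt}\big(D(t,r_2)-D(t,r_1)\big)$ has a positive maximum over $0\leq t\leq T$, $0\leq r_1\leq r_2\leq M$. At the maximum, $t>0$ and $r_1<r_2$. Also $r_2<M$ because $D\geq L$, and $r_1>0$ because $D_r(t,0)<0$. Hence $D_r$ vanishes at both points, and $D_{rr}(t,r_2)\leq0\leq D_{rr}(t,r_1)$. With $D_i=D(t,r_i)$, this gives
\begin{align*}
N(D_2-D_1)\leq D_t(t,r_2)-D_t(t,r_1)&\leq(N-1)\big(k(r_2,D_2)-k(r_1,D_1)\big)\\
&\leq(N-1)(D_2-D_1),
\end{align*}
which contradicts $D_2>D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Steps 1--3 treat case (a). There we write $U=W_0$ and $W=W_L$, and all constants are independent of $L$.

\smallskip
\emph{Step 1.} The region behind the front.\\
By \eqref{linear}, there is $T$ such that $y=Z-U$ satisfies $\partial_ty\leq\Delta y-\mu y$ for $t\geq T$, $|x|\leq c_0t$. In this region it lies below the supersolution
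$$2Ze^{-2\nu(t-T)}\sum_{j=1}^N\cosh(\lambda x_j),\qquad\lambda=\sqrt{\mu/2},\quad2\nu=\min\{\mu/2,\ \lambda c_0/\sqrt N\},$$
which is at least $Z$ on the parabolic boundary. So $y\leq Ce^{-\nu t}$ for $r\leq ct$, where $c=\nu/\lambda$. Since $|\partial_ty-\Delta y|\leq Ky$, interior $C^{1,1/2}$ estimates give $|U_r|\leq Cr^{1/2}e^{-\nu t}$ for $r\leq1$. Consequently, for large $t$,
\begin{equation}\label{inner}
Z-U(t,0)\leq Ce^{-\nu t},\qquad\int_0^{ct}\frac{|U_r|}r\,dr\leq Ce^{-\nu t}.
\end{equation}

\smallskip
\emph{Step 2.} A differential inequality.\\
Fix $\theta\in(\theta_0,Z)$. For large $t$, write $X=X_0(t,\theta)$, $Y=X_L(t,\theta)$ and
$$E(t)=\int_0^Y(W-\theta)\,ds-\int_0^X(U-\theta)\,dr=\int_0^Ys|W_r|\,ds-\int_0^Xr|U_r|\,dr .$$
Let $D$ be as in Lemma \ref{lem:steep}. The substitution $s=r+D(t,r)$ maps $[0,X]$ onto $[D(t,0),Y]$. Since $D(t,\cdot)$ is nonincreasing, it gives
\begin{equation}\label{E}
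E(t)\geq\int_0^XD|U_r|\,dr\geq\big(U(t,0)-\theta\big)(Y-X).
\end{equation}
By the equation,
\begin{align*}
E'={}&W_r(t,Y)-U_r(t,X)+\int_0^Yf(t,W)\,ds-\int_0^Xf(t,U)\,dr\\
&+(N-1)\Big(\int_0^X\frac{|U_r|}r\,dr-\int_0^Y\frac{|W_r|}s\,ds\Big).
\end{align*}
We have $0<1+D_r\leq1$ for $r>0$, so $W_r(t,Y)\leq U_r(t,X)$. Moreover, $0\leq f(t,z)\leq K(Z-z)$ on $[\theta,Z]$, so the same substitution yields
$$\int_0^Yf(t,W)\,ds\leq K\big(Z-U(t,0)\big)D(t,0)+\int_0^Xf(t,U)\,dr .$$
Here $D(t,0)\leq Y\leq L+Ct$ by \eqref{speed}. The last bracket in $E'$ is at most $\int_0^Xk(r,D)|U_r|\,dr$, and $k(r,D)\leq\min\{1/r,D/r^2\}$. We split this integral at $r=ct$ and use \eqref{inner} and \eqref{E}. For $t$ larger than a constant independent of $L$, the result is
\begin{equation}\label{ode}
E'\leq C\min\Big\{\frac1t,\ \frac E{t^2}\Big\}+C(L+t)e^{-\nu t}.
\end{equation}

\smallskip
\emph{Step 3.} Conclusion in case (a).\\
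As $X_L$ increases with $L$, we may assume that $L$ is large. At time $t_L=\nu^{-1}\log L$, \eqref{speed} gives $E\leq(Z-\theta)Y\leq(Z-\theta)L+C\log L$. The integral of the last term of \eqref{ode} over $[t_L,\infty)$ is bounded. Using the first entry of the minimum on $[t_L,L]$, we get $E(L)\leq(Z-\theta)L+C\log L$. Using the second one on $[L,\infty)$, we get
$$\forall t\geq L,\qquad E(t)\leq e^{C/L}\big(E(L)+C\big)\leq(Z-\theta)L+C\log L .$$
Now \eqref{gap2} follows from \eqref{E}. It extends to all lower levels, because $X_L-X_0$ is nondecreasing in $\theta$ by Lemma \ref{lem:steep}.

To deduce \eqref{gap1} we argue as in \cite[Theorem 3.1]{Rossi}. By \eqref{levels} and \eqref{speed},
\begin{align*}
\liminf_{t\to+\infty}\big(X_0(t,\theta_0)-X_0(t,\theta)\big)&\leq\liminf_{t\to+\infty}\big(X_0(t+T_\theta,\theta)-X_0(t,\theta)\big)\\
&\leq(K+1)T_\theta .
\end{align*}
We add this to \eqref{gap2} at the level $\theta_0$.

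\smallskip
\emph{Step 4.} Case (b).\\
Let $P$ be a large multiple of the period. By \eqref{linear}, $v(P,r)\geq\phi(-\infty)$ for $r\leq c_0P$. For $r\geq c_0P$, the heat kernel and \eqref{phi} give
$$v(P,r)\geq C^{-1}P^{-N/2}e^{-KP-(r+\rho_0)^2/(4P)}\geq\phi(r).$$
Fix such a $P$ and set $b_n=X_0(nP,\theta_0)-\rho_0$. We have $b_0\geq0$. If $b_n\geq0$, then \eqref{restart} yields $W_0((n+1)P,r)\geq\phi(r-b_n)$, and so $b_{n+1}\geq0$. By periodicity and comparison,
\begin{equation}\label{period}
\forall n\ge0,\ t\geq0,\qquad W_{b_n}(t,\cdot)\leq W_0(t+(n+1)P,\cdot).
\end{equation}
Together with \eqref{speed}, this gives $b_{n+m+1}\geq b_n+b_m$. Fekete's lemma, applied to $(b_{n-1})_{n\geq1}$, shows that $b_n/n$ has a limit $\gamma$. It is finite and positive by \eqref{speed} and \eqref{linear}.

Fix $\theta\in(\theta_0,Z)$ and an integer $j\geq T_\theta/P$, and let $x_m=X_0(mP,\theta)$. By \eqref{levels}, $x_m\leq b_m+\rho_0\leq x_{m+j}$ for large $m$, whence $x_m/m\to\gamma$. Given $L$, let $n$ be the least integer with $b_n\geq L$. Then $\gamma n=L+o(L)$, and \eqref{period} gives $X_L(mP,\theta_0)\leq x_{m+n+1+j}$ for large $m$. Since
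$$\liminf_{m\to\infty}\,(x_{m+n+1+j}-x_m)\leq\gamma(n+1+j)=L+o(L),$$
we obtain \eqref{gap1}.
\end{proof}

\subsection{The two-bump construction}
We now enclose the level sets in the intersection of two large balls. Balls with remote centres are also used in \cite{LZ}, to identify the limiting shift in a Stefan problem.

\begin{proof}[Proof of Theorem \ref{thm:anti}]
Let $u^1,u^2$ be the solutions with data $u_1,u_2$, and let $B_\delta$ contain the supports of these data. Assume that $|\xi|>2\delta$, and call $u$ the solution with datum $u_0=u_1+u_2(\cdot+\xi)$. Set $d(x)=\min\{|x|,|x+\xi|\}$.

\smallskip
\emph{Step 1.} Choice of $\phi$.\\
Fix $t_1>0$ such that $u^i(t_1,\cdot)>\theta_0$ on $\ol B_{\rho_0}$ for $i=1,2$. The comparison principle gives $u^i\geq e^{-Kt}H_tu_i$, $u\leq e^{Kt}H_tu_0$ and $Z-u\geq e^{-Kt}H_t(Z-u_0)$. The support of $u_0$ has measure at most $2|B_\delta|$. Hence there are $C$ and $Z_1<Z$, independent of $\xi$, such that
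$$u^i(t_1,x)\geq C^{-1}e^{-\frac{(|x|+\delta)^2}{4t_1}},\qquad u(t_1,x)\leq\min\Big\{Z_1,\ Ce^{-\frac{(d(x)-\delta)_+^2}{4t_1}}\Big\}.$$
We can thus choose $\phi$ as in \eqref{phi}, independent of $\xi$, such that $\phi(|x|)\leq u^i(t_1,x)$ for $i=1,2$, $\phi(-\infty)>Z_1$, and $\phi(r)$ is a multiple of $e^{-(r+\delta)^2/(4t_1)}$ for large $r$. We claim that, for some $\ell\geq2$ independent of $\xi$,
\begin{equation}\label{above}
u(t_1,x)\leq\phi(d(x)-\ell).
\end{equation}
Take $r_0\geq0$ with $\phi(-r_0)\geq Z_1$. The claim is clear where $d-\ell\leq-r_0$. For $r\geq-r_0$ we have $\phi(r)\geq c\,e^{-(r+r_0+\delta)^2/(4t_1)}$ with some $c>0$. If $d-\ell\geq-r_0$ and $\ell\geq r_0+2\delta$, then
$$(d-\delta)_+^2-(d-\ell+r_0+\delta)^2\geq(\ell-r_0-2\delta)^2 .$$
So \eqref{above} holds for large $\ell$. From now on we take $t_1$ as the origin of time, which does not affect the hypotheses on $f$.

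\smallskip
\emph{Step 2.} Estimates of the radii.\\
The solution $u$ lies above both $W_0(t,|x|)$ and $W_0(t,|x+\xi|)$. Hence, for $\theta\in(0,Z)$ and large $t$,
\begin{equation}\label{Rlow}
\re_\theta(t)\geq X_0(t,\theta)+\frac{|\xi|}2,\qquad\ri_\theta(t)\geq X_0(t,\theta).
\end{equation}
Let $\eta$ be a unit vector orthogonal to $\xi$. For $h\geq0$, set
$$y^\pm=-\frac\xi2\pm h\eta,\qquad L(h)=\ell+\sqrt{h^2+|\xi|^2/4}.$$
Then $d(x)-\ell\geq|x-y^\pm|-L(h)$, so \eqref{above} implies $u(t,x)\leq W_{L(h)}(t,|x-y^\pm|)$. Therefore $\cU_\theta(t)$ lies in the two balls of radius $X_{L(h)}(t,\theta)$ centred at $y^\pm$. Their intersection is contained in a slab of half-width $X_{L(h)}(t,\theta)-h$. Thus
\begin{equation}\label{Rup}
\re_\theta(t)\leq X_{L(0)}(t,\theta),\qquad\ri_\theta(t)\leq X_{L(h)}(t,\theta)-h .
\end{equation}
Note that $L(h)-h\leq\ell+|\xi|^2/(8h)$ for $h>0$.

In case (a), we take $h=|\xi|^2$. Then \eqref{Rlow}, \eqref{Rup} and \eqref{gap2} give \eqref{halflog}. In both cases, let $\theta\in(\theta_0,Z)$ and take $h=M|\xi|$ with $M$ fixed. By \eqref{gap1},
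\begin{equation}\label{mixed}
\limsup_{t\to+\infty}\big(\re_\theta(t)-\ri_{\theta_0}(t)\big)\geq\frac{|\xi|}2-\frac{|\xi|}{8M}-o(|\xi|).
\end{equation}
Since $\ri_\theta\leq\ri_{\theta_0}$ and $M$ is arbitrary, \eqref{half} follows. In particular, property (i) of Definition \ref{def} fails for large $|\xi|$.

\smallskip
\emph{Step 3.} Failure of property (ii).\\
We follow the proof of \cite[Proposition 3.2]{Rossi}. Suppose that (ii) holds, and let $\varrho(t)\geq\re_\theta(t)$ be the largest distance from $\Gamma(t)$ to a point of $\ol{\cU_\theta(t)}$. Then $u\geq\theta$ at some point of $\partial B_{\varrho(t)}(\Gamma(t))$. By (ii), $u>\theta_0$ on this whole sphere for large $t$. By \eqref{refl2}, the set $\cU_{\theta_0}(t)$ is star-shaped for large $t$, so it contains the ball bounded by the sphere. Hence $\ri_{\theta_0}(t)\geq\re_\theta(t)$ for large $t$. This contradicts \eqref{mixed} when $|\xi|$ is large.
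\end{proof}

\end{document}
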